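# The inverse problem of the calculus of variations when the Jacobi endomorphism has distinct eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multiplier problem, locally near generic points, for every smooth system of $n$ second-order ODEs whose Jacobi endomorphism has distinct eigenvalues. In arbitrary dimension this was previously done only when at most two eigen co-distributions are non-integrable. We give a finite existence test, parametrise all multipliers and count their jets exactly. A finite-dimensional space of multipliers has dimension at most $3n$. A construction from exceptional planar 5-webs shows that this bound is attained for every even $n$.

## 1. Introduction

Consider a system $\ddot x^a=F^a(t,x,\dot x)$, $a=1,\dots,n$, with $F$ of class $C^\infty$ on an open set $E\subset\mathbb R^{2n+1}$. Put
$$\Gamma=\partial_t+\dot x^a\partial_{x^a}+F^a\partial_{\dot x^a},\qquad \Gamma^a_b=-\tfrac12\partial_{\dot x^b}F^a,\qquad \Phi^a_b=-\partial_{x^b}F^a-\Gamma^a_c\Gamma^c_b-\Gamma(\Gamma^a_b).$$
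A *multiplier* is a solution $g$, possibly degenerate, of the Helmholtz conditions
$$g_{ab}=g_{ba},\quad \Gamma(g_{ab})=g_{ac}\Gamma^c_b+g_{bc}\Gamma^c_a,\quad g_{ac}\Phi^c_b=g_{bc}\Phi^c_a,\quad \partial_{\dot x^c}g_{ab}=\partial_{\dot x^b}g_{ac}.$$
Locally, the nondegenerate multipliers are exactly the velocity Hessians of the regular Lagrangians of the system [Dou, S].

Let $\theta^a=dx^a-\dot x^adt$ and $\psi^a=d\dot x^a-F^adt+\Gamma^a_b\theta^b$. The Helmholtz conditions hold if and only if $g_{ab}\psi^a\wedge\theta^b$ is closed ([CPT]; [DP16, §3.1]).

**We assume throughout that $\Phi$ has $n$ distinct eigenvalues, real or complex.** This is case B of the classification proposed by Do and Prince [DP16]. Let $\phi^1,\dots,\phi^n$ be left eigenvectors of $\Phi$. The *eigen co-distributions* and their characterising forms are
$$C_a=\langle\phi^a_b\psi^b,\ \phi^a_b\theta^b\rangle,\qquad \omega^a=\phi^a_b\psi^b\wedge\phi^a_c\theta^c .$$
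Symmetry of $g$ and $g\Phi$ forces $g=\sum r_a\,\phi^a\otimes\phi^a$. So multipliers are the same as closed forms
$$\Omega=\sum_a r_a\omega^a,$$
and nondegeneracy means that no $r_a$ vanishes. Let $N$ be the set of $a$ for which $C_a$ is not Frobenius integrable, and let $q=|N|$.

### Best previous results

- Douglas [Dou] treated $n=2$. Anderson and Thompson [AT] introduced exterior differential systems as a method for general $n$.
- For $q=0$, the system is always variational, with $n$ free functions of two variables (Crampin, Prince, Sarlet and Thompson [CPST]).
- The case $q=1$ is the main theorem of [DP16]. Regular solutions, when they exist, depend on $n-1$ functions of two variables. Only this leading term is given, and in one subcase existence is reduced to the solvability of a further differential equation.
- The case $q=2$, with real eigenvalues, is analysed by subcases in Do's thesis [Do] and in [DP21].

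The results for $q=1,2$ use the Cartan–Kähler theorem, and so need analytic data. The 2026 paper [PMM] still describes [Do] as the most comprehensive outline of the solution for general $n$. I know of no earlier general solution for any $q\ge3$.

### New results

If some eigenvalues are non-real, we allow complex-valued multipliers. These form the complexification of the real ones, so dimension counts are unaffected.

**Theorem 1.** Let $n$ and $q$ be arbitrary. There is an open dense set $E'\subset E$ such that for each $o\in E'$ there are a set $S\subset N$, of size $s$, and an integer $m\ge0$ with the following properties.

**(a) Existence.** The procedure of §3, which consists of at most $7q/2$ moves of differentiation and linear algebra, produces near $o$ a vector bundle $R$ of rank $m+s$. The $r_a$, $a\in N$, are linear forms on $R$. A regular Lagrangian exists near $o$ if and only if none of these forms is identically zero on the fibre $R_o$.

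**(b) All solutions.** On suitable arbitrarily small closed neighbourhoods of $o$, smooth multipliers correspond linearly and bijectively to the following free data:

- one smooth function of two variables for each $a\notin N$;
- one smooth function of one variable for each $a\in S$;
- $m$ constants.

For a non-real eigenvalue, the variables are complex and the function is holomorphic.

**(c) Exact count.** For every $k\ge2$, the space of $k$-jets at $o$ of germs of multipliers has dimension
$$h(k)=(n-q)\binom{k+2}{2}+sk+m .$$
In particular, $s$ and $m$ are invariants of the system.

**(d) Bound.** We have $m+s\le\lfloor 5q/2\rfloor+\lfloor (q-s)/2\rfloor$, and hence
$$2m+3s\le 6q .$$
If the space of germs of multipliers at $o$ is finite-dimensional, its dimension is at most $3n$.

**Theorem 2.** Let $n\ge2$ and $0\le s\le q\le n$.

**(a)** Some variational system of $n$ equations has these values of $q$ and $s$.

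**(b)** If $q$ and $s$ are even, it can be chosen with $2m+3s=6q$. In particular, the dimension $3n$ is attained for every even $n$.

The extremal examples come from Theorem 3 in §5. That theorem realises the abelian relations of a planar 5-web as the multipliers of a pair of ODEs.

The results are local and, like the earlier ones, concern points where certain ranks are constant. Sharpness of (d) is not claimed when $q$ or $s$ is odd.

### Conventions

Each construction below involves finitely many matrices of smooth functions. We pass to the open dense set where their ranks are locally constant, and work near a point of it. In particular, a coefficient under discussion vanishes either identically or nowhere. The number of such restrictions is bounded, so the points near which the whole construction works form an open dense set. This set is $E'$.

The symbol $\ell(\cdots)$ denotes a linear combination of the listed unknowns with known smooth coefficients. There is no summation convention in §§2–4.

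We use the Frobenius theorem and its complex form [N]. The latter says that if $C\subset T^*E\otimes\mathbb C$ satisfies $dC\equiv0\pmod C$ and $C\cap\bar C=0$, then $C$ is locally spanned by differentials of complex functions.

## 2. The equations

Let $D_0=\langle\Gamma\rangle,D_1,\dots,D_n$ be the splitting of the tangent bundle dual to $\langle dt\rangle,C_1,\dots,C_n$. For $a\ge1$, the annihilator of $C_a$ is
$$K_a=\bigoplus_{b\ge 0,\ b\ne a}D_b.$$
Let $W_a\subset D_a$ be the span of the $D_a$-components of brackets of sections of $K_a$. Thus $a\in N$ if and only if $W_a\neq0$.

Choose a frame $A_a,B_a$ of $D_a$, with dual frame $\alpha_a,\beta_a$ of $C_a$, such that $\omega^a=\alpha_a\wedge\beta_a$. If $W_a$ has rank one, choose $B_a$ to span it. Take these frames real for real eigenvalues and conjugate for conjugate eigenvalues. For $b\ne a$, let $Z^b_a$ be the $D_b$-component of $[A_a,B_a]$.

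Evaluate $d\Omega=0$ on triples of frame vectors. The triples containing both $A_a$ and $B_a$ give
$$dr_a\equiv\sum_b r_b\,\eta_{ab}\pmod{C_a},\qquad \eta_{ab}=-d\omega^b(\,\cdot\,,A_a,B_a).\tag{1}$$
For $b\ne a$ the fields $A_a,B_a$ lie in the kernel of $\omega^b$, so
$$\eta_{ab}=\omega^b(Z^b_a,\,\cdot\,)\in C_b.\tag{2}$$
The remaining triples give linear algebraic equations in the $r_b$.

Let $a\notin N$. Then $d\omega^a$ is divisible by $\omega^a$, so $r_a$ occurs only in its own equation (1). Put $\sigma_a=\sum_{b\in N}r_b\eta_{ab}$. That equation implies
$$d\sigma_a\equiv\eta_{aa}\wedge\sigma_a\pmod{C_a}.\tag{3}$$
Indeed, (3) is invariant under rescaling $\omega^a$. By Frobenius we may scale $\omega^a$ to be closed, and then (1) and (3) read $dr_a\equiv\sigma_a$ and $d\sigma_a\equiv0$.

The **core system** has unknown $r=(r_a)_{a\in N}$. It consists of (1) for $a\in N$, the algebraic equations, and (3) for $a\notin N$. It is linear, homogeneous and of first order.

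**Lemma 1.** Let $a\in N$. Every solution of the core system satisfies
$$Z^a_b\,r_a=Z^b_a\,r_b+\ell(r)\qquad(b\ge1,\ b\neq a),\tag{4}$$
where $Z^b_a=0$ if $b\notin N$. If $X,Y$ are frame vectors in two different summands of $K_a$, and $[X,Y]_a$ is the $D_a$-component of their bracket, then
$$[X,Y]_a\,r_a=\ell(r).\tag{5}$$

*Proof.* For $X,Y\in K_a$, substitute (1) in $[X,Y]r_a=X(Yr_a)-Y(Xr_a)$. This gives
$$[X,Y]_a\,r_a=\sum_{b\ne a}\big(\eta_{ab}(Y)\,Xr_b-\eta_{ab}(X)\,Yr_b\big)+\ell(r).$$
Take $X,Y$ to be frame vectors. By (2), $\eta_{ab}(Y)=0$ unless $Y\in D_b$. By (1), $Xr_b=\ell(r)$ unless $X\in D_b$. The same holds with $X$ and $Y$ interchanged, which proves (5). For $(X,Y)=(A_b,B_b)$, (2) gives $\eta_{ab}(B_b)A_b-\eta_{ab}(A_b)B_b=Z^b_a$, which proves (4). ∎

Each of these relations involves derivatives of at most two unknowns. The bound (d) comes from two uses of the following observation.

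**Lemma 2.** Suppose that the variables of a linear system are divided into $j$ groups. If every equation involves at most two groups, and every group occurs in some equation, then the rank is at least $j/2$.

*Proof.* A maximal independent subset of the equations must still involve every group. ∎

## 3. The reduction

A **diagonal system** consists of:

- a vector bundle $\mathcal V$ with a connection $\nabla$;
- a subbundle $R\subset\mathcal V$;
- a set $P\subset N$ and pointwise independent sections $e_a$, $a\in P$, of $\mathcal V$.

A *solution* is a section $z$ of $R$ such that
$$\nabla z=\sum_{a\in P}u_a\,\alpha_a\otimes e_a\tag{6}$$
for some functions $u_a$. These functions are determined by $z$.

Extend the $e_a$ to a frame $(e_i)$ of $\mathcal V$. For frame indices $i$ other than those in $P$, set $\alpha_i=0$ and $u_i=0$. Then (6) has the form
$$dz_i=\sum_j\chi_{ij}z_j+u_i\alpha_i .$$
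Put $T_{ij}=d\chi_{ij}-\sum_k\chi_{ik}\wedge\chi_{kj}$. Exterior differentiation gives
$$du_i\wedge\alpha_i+u_i\,d\alpha_i+\sum_{a\in P}u_a\,\alpha_a\wedge\chi_{ia}+\sum_jT_{ij}z_j=0.\tag{7}$$
Call row $i$ *good* if $\alpha_i\wedge d\alpha_i=0$. For each good row,
$$\sum_{a\in P}u_a\,\alpha_a\wedge\chi_{ia}+\sum_jT_{ij}z_j\equiv0\pmod{\alpha_i}.\tag{8}$$
Expand (8) in the coframe $dt,\alpha_b,\beta_b$. The coefficient of a basic 2-form can contain $u_a$ only if $\alpha_a$ is one of its two factors. Hence **each scalar equation in (8) contains at most two of the $u_a$.** Let $J\subset P$ be the set of $a$ for which $u_a$ occurs in one of these equations.

**Proposition 3.** The core system is equivalent to a diagonal system with the following properties:

- the unknown is $z=(r_a,p_a,w_a)_{a\in N}$, where $p_a=A_ar_a$ and $w_a=B_ar_a$;
- $u_a=A_aA_ar_a$;
- $\operatorname{rk}R\le\lfloor5q/2\rfloor$;
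- every $a\in P$ with $\alpha_a\wedge d\alpha_a\ne0$ belongs to $J$.

*Proof.* Equation (1) becomes
$$dr_a=\sum_br_b\eta_{ab}+p_a\alpha_a+w_a\beta_a,$$
so all first derivatives of $r$ are $\ell(z)$.

We claim that $XYr_a=\ell(z)$ whenever $X$ or $Y$ lies in $K_a+W_a$. Modulo $\ell(z)$, the expression $XYr_a$ is symmetric and tensorial in $X,Y$. For $Y\in K_a$ the claim follows by differentiating (1). It remains to take $X\in D_a$ and $Y$ one of the generators of $W_a$ in (4) or (5). Differentiate that relation along $X$. The only second-order term on the right is $XZ^b_ar_b$, which is $\ell(z)$ because $X\in K_b$. This proves the claim.

Thus every first derivative of $z$ is $\ell(z)$, except for $A_ap_a$ when $W_a$ has rank one. This is a system (6), with $P=\{a:\operatorname{rk}W_a=1\}$ and with $e_a$ the coordinate vector of $p_a$.

Define $R$ by the algebraic equations together with (3), (4) and (5), all written as linear equations in $z$. The resulting diagonal system contains the core equations and follows from them, so the two are equivalent. Apply Lemma 2 to the first-order parts of (4) and (5), with groups $(p_a,w_a)$. It gives
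$$\operatorname{rk}R\le3q-\lceil q/2\rceil=\lfloor5q/2\rfloor.$$

For $a\in P$ and $X\in K_a$, the formula we use for $Xw_a$ is
$$Xw_a=B_a(Xr_a)+[X,B_a]r_a=\alpha_a([X,B_a])\,p_a+\ell(r,w_a).$$
Now $\ker\alpha_a=K_a+\langle B_a\rangle$ contains $[K_a,K_a]$. So if $\alpha_a\wedge d\alpha_a\neq0$, then $\alpha_a([X,B_a])\ne0$ for some $X\in K_a$. In the row $i$ belonging to $w_a$ we then have $\alpha_i=0$ and $\alpha_a\wedge\chi_{ia}\ne0$. Hence $a\in J$. ∎

We now apply three moves, always choosing the first that is available. Each replaces a diagonal system by an equivalent one, and leaves the functions $u_a$ of the surviving indices unchanged.

**Move I, available when $J\ne\emptyset$.** Adjoin $u_J=(u_b)_{b\in J}$ to the unknowns, adjoin (8) to the equations of $R$, and replace $P$ by $P\setminus J$.

We must check that the result is a diagonal system. For $b\in J$ and $X\in\ker\alpha_b$, evaluate row $b$ of (7) on $(X,A_b)$. This gives
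$$Xu_b=\ell(z,u_J)-\sum_{a\in P\setminus J}u_a\,\chi_{ba}(A_b)\,\alpha_a(X).\tag{9}$$
In particular, $A_bu_c=\ell(z,u_J)$ for distinct $b,c\in J$. Also $A_bz=\ell(z,u_b)$ by (6).

Take a scalar equation from (8) in which $u_b$ occurs, and differentiate it along $A_b$. By the last two facts, $A_bu_b=\ell(z,u_J)$. So (9) holds for all $X$. Equations (6) and (9) together have the form (6) for the unknown $(z,u_J)$, where $e_a$ is extended by the components $-\chi_{ba}(A_b)$.

By Lemma 2, this move increases $\operatorname{rk}R$ by at most $\lfloor|J|/2\rfloor$.

**Move II, available when some $e_a\notin R$.** Choose a section $\mu$ of the annihilator of $R$ with $\mu(e_a)=1$. Differentiating $\mu(z)=0$ along $A_a$ gives
$$u_a=-(\nabla_{A_a}\mu)(z).$$
Substitute this in (6), absorb the resulting term into $\nabla$, and delete $a$ from $P$.

**Move III.** Suppose that $J=\emptyset$ and that all $e_a\in R$. Then every solution satisfies
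$$(\nabla\mu)(z)=0\quad\text{for all }\mu\text{ annihilating }R,\qquad \sum_jT_{ij}z_j\equiv0\pmod{\alpha_i}\quad\text{for all good }i.$$
These are linear algebraic conditions on $z\in R$. The move is available if they define a proper subbundle of $R$, and it replaces $R$ by that subbundle.

**Termination and rank.** Each move lowers $\operatorname{rk}R+|P|$, which is initially at most $7q/2$. So the procedure stops after at most $7q/2$ moves. Let $S$ be the final set $P$, let $s=|S|$, and write the final rank of $R$ as $m+s$.

The successive sets $J$ are disjoint subsets of $N\setminus S$. Therefore
$$m+s\le\lfloor5q/2\rfloor+\lfloor(q-s)/2\rfloor.\tag{10}$$
Every component of the final unknown $z$ is a derivative of $r$ of order at most two.

**The final system.** By the last assertion of Proposition 3, either all rows are good initially, or they are all good after the first move. They remain good thereafter.

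When the procedure stops, $R$ contains the $e_a$ and is preserved by $\nabla$. Moreover, $\alpha_a\wedge\nabla e_a$ for $a\in S$, and $\nabla^2z$ for $z\in R$, are all of the form $\sum_{b\in S}(\gamma_b\wedge\alpha_b)\otimes e_b$ with 1-forms $\gamma_b$. These statements do not depend on the frame.

We may therefore replace $\mathcal V$ by $R$, and use a frame of $R$ extending the $e_a$. The core system becomes an unconstrained system in $m+s$ unknowns,
$$dz_i\equiv\sum_j\chi_{ij}z_j\pmod{\alpha_i},\tag{11}$$
where, for all $i$ and $j$,
$$d\alpha_i\equiv0,\qquad \alpha_j\wedge\chi_{ij}\equiv0,\qquad T_{ij}\equiv0\pmod{\alpha_i}.\tag{12}$$

For later use, note that if $a\in S$, then $K_a$ lies in the involutive distribution $\ker\alpha_a$. Hence
$$K_a\text{ bracket generating}\ \Longrightarrow\ a\notin S.\tag{13}$$

## 4. Integration, and proof of Theorem 1

For real eigenvalues, (11) is a system of the kind studied by Darboux [Da]. We give a proof by a standard homotopy and contraction argument, which also covers non-real eigenvalues.

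By Frobenius, for $a\in S$ the form $\alpha_a$ is a multiple of $d\zeta_a$ for some function $\zeta_a$. For $a\notin N$ we have $C_a=\langle d\zeta_a^1,d\zeta^2_a\rangle$, and we write $\zeta_a=(\zeta^1_a,\zeta^2_a)$. Take these functions real for real eigenvalues and conjugate for conjugate eigenvalues.

The $C_a$ are independent. So, counting each conjugate pair once, these functions extend to a system of real and complex coordinates centred at $o$. Let $U$ be a product of closed balls of radius $\epsilon$: one for each $\zeta_a$ and one for the remaining coordinates. Let $\Sigma_a\subset U$ be the $\zeta_a$-factor through $o$. For a row $i$ of (11) with $\alpha_i=0$, put $\Sigma_i=\{o\}$.

Two classical facts are needed, only for non-real eigenvalues.

1. On a closed disc, the Cauchy–Green operator $\mathcal T$ is a right inverse of $\partial/\partial\bar\zeta$. It is bounded from $C^{k,1/2}$ to $C^{k+1,1/2}$ for every $k\ge0$ [V, Ch. I].
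2. On a closed ball in $\mathbb C^2$, every smooth $\bar\partial$-closed $(0,1)$-form has a $\bar\partial$-primitive that is smooth up to the boundary and depends linearly on the form [K].

**Proposition 4.** For small $\epsilon$, smooth solutions of (11) on $U$ correspond linearly and bijectively to tuples $f=(f_i)$ of smooth functions on the $\Sigma_i$, holomorphic when $\zeta_i$ is complex. The $k$-jets at $o$ of germs of solutions form a space of dimension $m+s+sk$.

*Proof.* Let $Q^j$ be the space of tuples $(\gamma_i)$, where $\gamma_i$ is a $j$-form on $U$ taken modulo $\alpha_i$. By (12), both $d$ and $\chi\wedge$ are well defined as maps $Q^j\to Q^{j+1}$, and $(d-\chi\wedge)^2=0$. System (11) says that $dz=\chi z$ in $Q^1$. The tuples $f$ in the statement are exactly the smooth elements of $Q^0$ with $df=0$.

*A homotopy operator.* Let $\pi_i:U\to\Sigma_i$ be the projection. Let $H_i$ be the Poincaré operator of the radial retraction onto $\Sigma_i$, so that $dH_i+H_id=1-\pi_i^*$. It preserves the ideal of $\alpha_i$, because $\zeta_i$ is constant along the retraction.

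For a 1-form $\gamma_i$ we have $\pi_i^*\gamma_i\equiv0\pmod{\alpha_i}$, unless $\zeta_i$ is complex. In that case $\pi^*_i\gamma_i\equiv c\,d\bar\zeta_i$ with $c$ a function on $\Sigma_i$, and we add $\mathcal Tc$ to $H_i\gamma_i$. We obtain operators $H:Q^j\to Q^{j-1}$ for $j=1,2$, bounded in every $C^{k,1/2}$, with
$$\gamma=dH\gamma+Hd\gamma\qquad(\gamma\in Q^1).$$

*Existence and uniqueness.* Rescale $U$ to unit size. Then $\chi=O(\epsilon)$ in each $C^k$ norm. For small $\epsilon$, the operator $H\chi$ is a contraction on the $C^{2,1/2}$ elements of $Q^0$ and on the $C^{1,1/2}$ elements of $Q^1$.

If $z$ is a smooth solution, then $f=z-H\chi z=z-Hdz$ is smooth and satisfies $df=0$. The map $z\mapsto f$ is injective by the contraction property.

Conversely, given a smooth $f$ with $df=0$, solve $z=f+H\chi z$ in $C^{2,1/2}$. Put $\delta=dz-\chi z\in Q^1$. Then $d\delta=\chi\wedge\delta$, and
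$$\delta=dH\chi z-\chi z=-Hd(\chi z)=Hd\delta=H(\chi\wedge\delta).$$
Hence $\delta=0$.

*Smoothness.* Suppose that $z\in C^{k,1/2}$ with $k\ge2$. Use Wirtinger derivatives for the complex coordinates. By (11), every first derivative of $z$ is $\ell(z)$, except for $v_a=\partial z_a/\partial\zeta_a$ with $a\in S$.

On $\Sigma_a$, the function $z_a$ equals $f_a$ in the real case, and $f_a+\mathcal Tc$ with $c\in C^{k,1/2}$ in the complex case. So $v_a|_{\Sigma_a}\in C^{k,1/2}$. For a real coordinate $y$ along the fibres of $\pi_a$, differentiating (11) gives
$$\partial_yv_a=\chi_{aa}(\partial_y)\,v_a+\ell(z).$$
Integrating this linear ODE along rays shows that $v_a\in C^{k,1/2}(U)$. Thus $z\in C^{k+1,1/2}$, and by induction $z$ is smooth.

*Jets.* By (11) and induction on the order, the $k$-jet of a solution is determined by the $m+s+sk$ numbers
$$z_i(o),\qquad \partial_{\zeta_a}^jz_a(o)\quad(a\in S,\ 1\le j\le k).$$
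Restrict to polynomial data $f$ of degree at most $k$. In the rescaled coordinates, $z-f=O(\epsilon)\|f\|$ in $C^k$. So the map from $f$ to these numbers is within $O(\epsilon)$ of a fixed isomorphism. It is therefore onto for small $\epsilon$. ∎

**Proof of Theorem 1.**

(b) Proposition 4 parametrises the solutions of the core system by $s$ functions of one variable and $m$ constants. For $a\notin N$, normalise $\omega^a=d\zeta_a^1\wedge d\zeta_a^2$. It remains to solve
$$dr_a\equiv\sigma_a\pmod{C_a},\tag{14}$$
where $d\sigma_a\equiv0$ by (3). The radial homotopy onto $\Sigma_a$ gives a solution in the real case. In the complex case it reduces (14) to a $\bar\partial$-problem on $\Sigma_a$, which is solved by fact 2. This particular solution depends linearly on $\sigma_a$. The general solution adds an arbitrary smooth, respectively holomorphic, function of $\zeta_a^1,\zeta_a^2$.

(c) Let $k\ge2$. For a solution of the core system, the $(k-1)$-jet of $z$ determines the $k$-jet of $r$, because $r$ and its first derivatives are $\ell(z)$.

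Conversely, suppose that the $k$-jet of $r$ vanishes. Then $z(o)=0$, and the $u_a=A_aA_ar_a$ have zero $(k-2)$-jets. By (6), the $(k-1)$-jet of $z$ vanishes. So by Proposition 4 the core system contributes $m+s+s(k-1)=m+sk$ dimensions.

If the $k$-jet of $r$ vanishes, then (14) shows that the $k$-jet of each $r_a$, $a\notin N$, is a polynomial in $\zeta_a^1,\zeta_a^2$. All such polynomials occur, with $r=0$. This adds $(n-q)\binom{k+2}2$ dimensions.

(a) By Proposition 4, the values $z(o)$ of germs of solutions fill $R_o$. The values $r_a(o)$ for $a\notin N$ are unrestricted. So the stated condition says that each $r_a(o)$ is a nonzero linear function on the space of germs of multipliers. This is clearly necessary.

It is also sufficient. The real multipliers span all multipliers, and a real vector space is not a finite union of proper subspaces. So some real multiplier has all $r_a(o)\ne0$.

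(d) The inequality is (10). By (c), a finite-dimensional space of germs forces $q=n$ and $s=0$. By (b), its dimension is then $m\le3n$. ∎

## 5. Examples from webs

### A realisation lemma

Write $\mathcal L$ for the Lie derivative along $\Gamma$. Direct computation gives
$$\mathcal L\theta^a=\psi^a-\Gamma^a_b\theta^b,\qquad \mathcal L\psi^a=-\Gamma^a_b\psi^b-\Phi^a_b\theta^b .$$
For $\vartheta=\phi_a\theta^a$, put $\phi'_b=\Gamma(\phi_b)-\phi_a\Gamma^a_b$. Then
$$\mathcal L\vartheta=\phi_a\psi^a+\phi'_a\theta^a,\qquad \mathcal L^2\vartheta=2\phi'_a\psi^a+(\phi''-\phi\Phi)_a\theta^a.$$
This yields the following criterion.

$(*)$ If $\vartheta\ne0$ and $\mathcal L^2\vartheta\in\langle\vartheta,\mathcal L\vartheta\rangle$, rescale $\vartheta$ so that $\mathcal L^2\vartheta=-\lambda\vartheta$. Then $\langle\vartheta,\mathcal L\vartheta\rangle$ is an eigen co-distribution with eigenvalue $\lambda$.

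Now let $M$ be an analytic 4-manifold with an analytic splitting $T^*M=C_1\oplus C_2$ into rank-two subbundles. Let $\omega^a$ span $\Lambda^2C_a$. This is a hyperbolic system in the sense of Bryant, Griffiths and Hsu [BGH]. Following them, we call a closed form $r_1\omega^1+r_2\omega^2$ a *conservation law*.

**Lemma 5.** Fix a point $0\in M$ and distinct real numbers $\lambda_1,\lambda_2$. A neighbourhood of $(0,0)$ in $\mathbb R\times M$ is the space $E$ of a system of two second-order equations with $\Gamma=\partial_t$. Its eigen co-distributions are $C_1,C_2$, and its eigenvalues at $(0,0)$ are $\lambda_1,\lambda_2$. Its multipliers are exactly the conservation laws of $M$.

*Proof.* Identify $M$ locally with $\mathbb R^4$, and let $TM=D_1\oplus D_2$ be the dual splitting. Choose curves $v_a(t)\in D_a|_0$ with $\ddot v_a=-\lambda_av_a$ and with $v_a(0),\dot v_a(0)$ independent. Let $\mathcal J$ be $+1$ on $D_1$ and $-1$ on $D_2$.

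By the Cauchy–Kovalevskaya theorem there is an $M$-valued map $Y(t,x^1,x^2,\sigma,\tau)$ with
$$Y_\tau=\mathcal J(Y)Y_\sigma,\qquad Y|_{\tau=0}=\sigma\big(v_1(t)+v_2(t)\big)+x^1\dot v_1(0)+x^2\dot v_2(0).$$
The map $(t,Y)$ is a local diffeomorphism, so $x^1,x^2$ become functions on $\mathbb R\times M$. The fibres of $(t,x^1,x^2)$ are tangent to
$$Y_1=\tfrac12(Y_\sigma+Y_\tau)\in D_1,\qquad Y_2=\tfrac12(Y_\sigma-Y_\tau)\in D_2.$$

Let $\Gamma$ be the field $\partial_t$ of the product $\mathbb R\times M$. The forms $\vartheta_a=\omega^a(Y_a,\cdot)\in C_a$ annihilate $\Gamma,Y_1,Y_2$. So they span the same space as the forms $\theta^a=dx^a-\Gamma(x^a)\,dt$.

Along $\mathbb R\times\{0\}$ we have $Y_a=v_a(t)$. Hence $\vartheta_a$ and $\mathcal L\vartheta_a$ span $C_a$ near $(0,0)$. It follows that $dt,\theta^a,\mathcal L\theta^a$ are independent. So $t,x^a,\Gamma(x^a)$ are coordinates, and in them $\Gamma$ is a second-order system.

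Since $\mathcal LC_a\subset C_a$, criterion $(*)$ applies. Along $\mathbb R\times\{0\}$ we have $\mathcal L^2\vartheta_a=-\lambda_a\vartheta_a$, which gives the eigenvalues. Finally, a closed form $r_1\omega^1+r_2\omega^2$ on $\mathbb R\times M$ is independent of $t$. ∎

### Abelian relations as multipliers

Consider an analytic planar 5-web $dy=\kappa_i(x,y)\,dx$, $i=1,\dots,5$, with distinct slopes. An *abelian relation* is a 5-tuple of closed forms $\nu_i\,(dy-\kappa_i\,dx)$ with sum zero. By Bol's bound, the abelian relations form a space of dimension at most 6; see [PP].

As in [H], let $G(u)$ be the polynomial of degree at most 4, with coefficients depending on $(x,y)$, such that
$$G(\kappa_i)=\partial_x\kappa_i+\kappa_i\partial_y\kappa_i\qquad(i=1,\dots,5).$$
The right side is $y''$ along the $i$th foliation. Let $\gamma$ be the coefficient of $u^4$ in $G$.

**Theorem 3.** If $\gamma\ne0$, there is a system of two second-order equations, with distinct real eigenvalues, whose space of germs of multipliers is isomorphic to the space of germs of abelian relations of the web.

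*Proof.* Put $\Pi(u)=\prod_i(u-\kappa_i)$. Let $M$ have coordinates $(x,y,u,v)$, with $u\ne v$ and $\Pi(u)\Pi(v)\ne0$. Define
$$f_1=G(u)-\frac{\gamma\,\Pi(u)}{u-v},\qquad f_2=G(v)-\frac{\gamma\,\Pi(v)}{v-u},$$
$$\omega^1=(du-f_1dx)\wedge(dy-u\,dx),\qquad \omega^2=(dv-f_2dx)\wedge(dy-v\,dx).$$
Let $C_a$ be spanned by the two factors of $\omega^a$. By Lemma 5 it suffices to find the conservation laws.

Put $\Xi=f_1r_1+f_2r_2$. The form $r_1\omega^1+r_2\omega^2$ is closed if and only if $\partial_vr_1=\partial_ur_2=0$ and
$$(\partial_x+u\partial_y)r_1+\Xi_u=0,\qquad(\partial_x+v\partial_y)r_2+\Xi_v=0.\tag{15}$$
These conditions imply $\Xi_{uv}=0$. Since $\gamma\neq0$, for fixed $(x,y)$ we get
$$\Pi(u)r_1-\Pi(v)r_2=(u-v)\big(a(u)+b(v)\big)$$
for some functions $a,b$. Applying $\partial_u\partial_v$ gives $a'(u)=b'(v)$. So the right side has the form $c_2(u^2-v^2)+c_1(u-v)$. Therefore $r_1=\Psi(u)$ and $r_2=\Psi(v)$, where
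$$\Psi(u)=\frac{c_2u^2+c_1u+c_0}{\Pi(u)}=\sum_i\frac{\nu_i}{u-\kappa_i}.$$
The tuples $(\nu_i)$ of functions of $(x,y)$ arising in this way are exactly those with $\sum\nu_i=\sum\kappa_i\nu_i=0$. Equivalently, $\sum\nu_i(dy-\kappa_idx)=0$.

For such $r_1,r_2$, both equations (15) reduce to
$$(\partial_x+u\partial_y)\Psi+\partial_u(G\Psi)-\gamma c_2=0.$$
The left side is rational in $u$ and vanishes at infinity. Its double poles cancel by the definition of $G$. Computing residues shows that it equals
$$\sum_i\frac{\partial_x\nu_i+\partial_y(\kappa_i\nu_i)}{u-\kappa_i}.$$
This vanishes exactly when each form $\nu_i(dy-\kappa_idx)$ is closed. ∎

**Example W: $(n,q,s,m)=(2,2,0,6)$.** Take Pirio's exceptional web [P], with first integrals
$$x,\quad y,\quad a=x+y,\quad b=x-y,\quad \rho=x^2+y^2.$$
Work near a generic point, and rotate the axes so that all slopes are finite. Four of the foliations consist of lines and the fifth of circles. So $G$ is a nonzero polynomial with four distinct roots, and $\gamma\ne0$.

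The differentials of the identities
$$a=x+y,\qquad b=x-y,\qquad \rho=x^2+y^2,\qquad a^2+b^2=2x^2+2y^2,$$
$$6\rho^2=a^4+b^4+4x^4+4y^4,\qquad 10\rho^3=a^6+b^6+8x^6+8y^6$$
are six independent abelian relations. By Theorem 3 the space of multipliers has dimension six. By Theorem 1, $q=2$, $s=0$ and $m=6$. A nonzero $\Psi$ gives $r_1r_2\ne0$ at generic points, so the system is variational there.

## 6. Proof of Theorem 2

All examples are considered near generic points. Those given on $\mathbb R^4$ are converted into ODE systems by Lemma 5.

**Example L: $(n,q,s,m)=(2,2,2,3)$.** Take the Liouville system $u_y=e^v$, $v_x=e^u$ (compare [BGH]), that is,
$$\omega^1=(du-e^vdy)\wedge dx,\qquad\omega^2=(dv-e^udx)\wedge dy.$$
Neither $C_a$ is integrable. For arbitrary $f(x)$ and $g(y)$, the exterior derivative of
$$\big((f+g)e^u+f'u\big)dx+\big((f+g)e^v+g'v\big)dy$$
is the conservation law with
$$r_1=(f+g)e^u+f',\qquad r_2=(f+g)e^v+g'.$$
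It is nondegenerate for suitable $f,g$. For $k\ge1$, its $k$-jet at a point determines the value of $f+g$ and the derivatives of $f$ and $g$ of orders $1,\dots,k+1$. So $h(k)\ge2k+3$. Theorem 1(c) and (d) then force $s=2$ and $m=3$.

**Products.** Combine two systems in separate dependent variables, with disjoint spectra. Each $\omega^b$ is pulled back from one factor. If $a$ belongs to one factor and $X$ is an $(x,\dot x)$-direction of the other, then $\eta_{ab}(X)=0$ for all $b$. So $Xr_a=0$ by (1).

Thus every multiplier is a sum $\Omega_1+\Omega_2$ of forms pulled back from the factors. The factors share only the coordinate $t$, so $d\Omega_1=-d\Omega_2$ forces both forms to be closed. Hence $h$ is additive, and so are $n,q,s,m$.

**Proof of (b).** An oscillator $\ddot x=-\lambda x$ has $(n,q,s,m)=(1,0,0,0)$. Take the product of $(q-s)/2$ copies of W, $s/2$ copies of L and $n-q$ oscillators. Lemma 5 lets us make all the eigenvalues distinct. The product is variational and has $m=3(q-s)+3s/2$, that is, $2m+3s=6q$. ∎

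For (a), call a variational system with distinct real eigenvalues a *model of type $(n,q,s)$* if it has these invariants and $q-s$ of its distributions $K_a$ are bracket generating. A product of models with disjoint spectra is a model.

**Lemma 6.** A model of type $(n,q,s)$ yields a model of type $(n+1,q+1,s+1)$.

*Proof.* Let $L$ be a regular Lagrangian of the model, with Cartan form $\theta_L=L\,dt+L_{\dot x^a}\theta^a$. Choose a constant $c$ such that $-c^2$ is not an eigenvalue, and adjoin the equation
$$\ddot y=\Gamma(L)+2c(\dot y-L).$$
The new Jacobi endomorphism is block triangular. The old eigen co-distributions and multipliers pull back to the new system. Pulling back preserves integrability, non-integrability and bracket generation.

The function $\xi=e^{-2ct}(\dot y-L)$ is a first integral. The contact form
$$\vartheta=dy-\theta_L-e^{2ct}\xi\,dt$$
satisfies $\mathcal L\vartheta=e^{2ct}d\xi$, and hence $\mathcal L^2(e^{-ct}\vartheta)=c^2e^{-ct}\vartheta$. By $(*)$, $\langle\vartheta,d\xi\rangle$ is the new eigen co-distribution, with eigenvalue $-c^2$. It is not integrable, because $d\vartheta\equiv-d\theta_L\pmod{d\xi}$.

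For every function $g$, the form
$$g'(\xi)\,d\xi\wedge\vartheta-g(\xi)\,d\theta_L$$
is closed. It is therefore a multiplier, and it is nondegenerate where $gg'\neq0$. So $h(k)$ increases by at least $k+1$, while $n-q$ is unchanged. Thus $s$ increases by at least one. By (13) it increases by exactly one. ∎

**Proof of (a).** The oscillator and L are models of types $(1,0,0)$ and $(2,2,2)$. We need three more kinds.

*Type $(j,j,0)$, $j\ge2$.* Take $\ddot x=-e^{t\Upsilon}\Lambda e^{-t\Upsilon}x$. Here $\Lambda$ is a constant diagonal matrix with distinct entries, and $\Upsilon$ is a constant skew matrix with no zero row. The coefficient matrix is symmetric, so the system is variational.

The eigenvectors $X_b$ are the columns of $e^{t\Upsilon}$, and $\dot X_b=\sum_a\Upsilon_{ab}X_a$. So if $\Upsilon_{ab}\ne0$, then $[\Gamma,D_b]$ projects onto $D_a$. Hence every $K_a$ is bracket generating, and $s=0$ by (13).

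*Type $(2,1,0)$.* Take
$$\omega^1=dx\wedge dy,\qquad\omega^2=(du+\tfrac12y^2dx)\wedge(dv-y\,dx).$$
The form $(u+yv)\omega^1+\omega^2$ is closed, and $C_1$ is integrable. The annihilator of $C_2$ is spanned by $\partial_y$ and $\partial_x-\frac12y^2\partial_u+y\partial_v$. It is bracket generating.

*Type $(2,2,1)$.* With $\vartheta=du-v\,dy$ and $\varphi=xy+\frac12x^2v$, take
$$\omega^1=dx\wedge\vartheta,\qquad\omega^2=(dy-\tfrac12x^2\vartheta)\wedge(dv+x\vartheta).$$
Here $C_1$ is not integrable. The annihilator of $C_2$ is spanned by $\partial_x$ and $\partial_u+\frac12x^2(\partial_y+v\partial_u)-x\partial_v$, and is bracket generating. So $q=2$ and $s\le1$. For every $g(x)$,
$$d(g\,e^\varphi\vartheta)=e^\varphi\big((g'+g\varphi_x)\,\omega^1+g\,\omega^2\big).$$
Hence the system is variational and $s=1$.

Now let $(n,q,s)$ be given, and proceed according to the table.

| Case | Starting model | Applications of Lemma 6 |
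|---|---|---|
| $q-s\ge2$ | $(q-s,\,q-s,\,0)$ | $s$ |
| $q-s=1$, $s\ge1$ | $(2,2,1)$ | $s-1$ |
| $q=1$, $s=0$ | $(2,1,0)$ | $0$ |
| $q=s\ge2$ | $(2,2,2)$ | $s-2$ |
| $q=s\le1$ | $(1,0,0)$ | $s$ |

The result is a variational system with the required $q$ and $s$, and with at most $n$ equations. Adding oscillators completes the proof. ∎
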